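\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\def\Q{\mathbb Q}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\C{\mathbb C}
\def\F{\mathbb F}\def\D{\mathfrak D}
\DeclareMathOperator{\st}{st}\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\diag}{diag}

\title{A Torelli theorem for nonrational simplicial toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every complete simplicial fan, rational or not, has a cohomology algebra: the basic cohomology of an associated foliated LVMB-manifold. We prove that this algebra determines a general fan, including its combinatorial type, up to a linear map and reversal of rays. The result holds for flag fans of every dimension $d\geq5$, and whenever no missing face has more than $d/2-1$ vertices. The second fan in the comparison is arbitrary. As a consequence, the cohomological rigidity problem has a positive answer for a positive proportion of the toric orbifolds of each such combinatorial type, and, up to isogeny, for almost all of them.
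\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Fans and their cohomology algebras}
A complete simplicial fan in $\R^d$ consists of a simplicial sphere $K$ and a direction for each of its $n$ vertices. The directions can be moved freely within an open set. Modulo linear maps, they depend on $(d-1)(n-d-1)$ parameters. Only countably many members of this family correspond to toric varieties.

Battaglia and Zaffran \cite{BZ} attach to every member a compact complex manifold with a holomorphic foliation, whose leaf space plays the role of the toric variety. For shellable fans they show that the basic Betti numbers depend only on $K$. They also predict that the basic cohomology algebra has the presentation familiar from toric geometry, and this was proved by Ishida, Krutowski and Panov \cite{IKP}. Unlike the Betti numbers, the algebra moves with the fan.

\subsection*{A Torelli problem}
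Can the fan be read back from the algebra? For smooth toric varieties this is closely related to the \emph{cohomological rigidity problem} of Masuda and Suh \cite{MS}, which asks whether the cohomology ring determines the underlying manifold. Counterexamples are now known \cite{FGIL}.

Continuous families allow a different question. We may regard the assignment ``fan $\mapsto$ algebra'' as a period map and ask whether it is generically injective. The difficulty is that an abstract algebra does not come with the classes of the invariant divisors. They have to be found among all classes of degree two.

\subsection*{Related works}
We group earlier results according to the data they start from.

\subsubsection*{The equivariant cohomology}
The face ring determines the simplicial complex, by Bruns and Gubeladze \cite{BG}. Masuda \cite{Ma} proved that the equivariant cohomology algebra determines a toric manifold. Ordinary cohomology is an Artinian quotient of these rings.

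\subsubsection*{The cohomology of a smooth toric variety}
Rigidity is known for special classes. These include toric manifolds over three-dimensional Pogorelov polytopes \cite{BEMPP}, those over spheres satisfying a related combinatorial condition \cite{FMW}, and Bott manifolds \cite{CHJ}. Among orbifolds, it already fails for weighted projective spaces \cite{BFNR}.

\subsubsection*{A space of stresses}
Murai, Novik and Zheng \cite{MNZ} reconstruct polytopes without large missing faces from their affine stresses. In that problem the variables attached to the vertices are given.

\subsubsection*{An infinitesimal variation}
Our strategy is to differentiate an isomorphism along the family and then solve a symmetrizer problem. It is borrowed from Donagi's generic Torelli theorem for hypersurfaces \cite{Do}; see also \cite{CDT}. One step is close to the fact that a form which splits as a direct sum has an apolar generator in top degree \cite{BBKT}.

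\subsubsection*{A generic Artinian reduction}
Our main outside input is the Lefschetz and anisotropy theorem behind the $g$-theorem for spheres \cite{Ad,PP,APP,KX}.

\subsection*{Summary of results}
Suppose that $K$ is flag and $d\geq5$, or that every missing face of $K$ has at most $d/2-1$ vertices. Our main result is the following (Th.~\ref{main} and Cor.~\ref{open}).

\smallskip
\emph{For all fans of type $K$ outside a hypersurface defined over $\Q$, every isomorphism of the cohomology algebra with that of any other complete simplicial fan sends the classes of the invariant divisors to multiples of such classes. It comes from an isomorphism of complexes and a linear map matching the lines spanned by the rays.}
\smallskip

Thus the basic cohomology of a general LVMB-manifold of type $K$ recovers the sphere and all the moduli of the fan, up to finitely many signs. A polarization fixes the signs (Th.~\ref{fans}).

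The hypersurface misses most rational fans, so the theorem also applies to toric varieties. Under a coprimality condition, which holds with positive density, the integral cohomology ring determines the variety up to equivariant homeomorphism (Th.~\ref{toric}).

Sect.~\ref{examples} shows that the hypotheses are close to optimal. The main theorem fails for a flag sphere with $d=4$, it fails if missing faces with $d/2+1$ vertices are allowed, and it fails for special fans.

\section{The cohomology algebra of a configuration}

\subsection{Spheres and configurations}
Throughout, $\F$ is a field of characteristic zero. A \emph{$(d-1)$-sphere} is a simplicial complex $K$ with vertex set $[n]$ in which the link of each face $\sigma$, including $\varnothing$, is homeomorphic to $S^{d-1-|\sigma|}$. The complex of a complete simplicial fan in $\R^d$ is an example.

A \emph{missing face} is a minimal non-face, and $K$ is \emph{flag} if all missing faces have two vertices. We write $\st\sigma=\{\rho:\rho\cup\sigma\in K\}$ and $\tau-v=\tau\setminus\{v\}$.

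Let $A=(a_{iv})$ be a $d\times n$ matrix over $\F$, with columns $a_v$. It is \emph{admissible} if the columns indexed by any face are independent. It is \emph{generic} if its entries are algebraically independent over $\Q$. Let $\F[K]$ be the face ring, with variables $x_v$ of degree one, and put $x_\sigma=\prod_{v\in\sigma}x_v$. For admissible $A$, let $\Theta$ be the span of the $d$ linear forms $\sum_va_{iv}x_v$, and set
\[
H=H(K,A)=\F[K]/(\Theta).
\]

Suppose that the $a_v$ generate the rays of a complete fan. Then $H^i$ is the basic cohomology in degree $2i$ of any associated foliated LVMB-manifold \cite{IKP}. If the fan is rational, $H^i$ is also the cohomology in degree $2i$ of the toric variety \cite[Ch.~12]{CLS}.

\begin{dfn}
A graded isomorphism $\varphi:H(K,A)\to H(K',A')$ is \emph{standard} if there are an isomorphism $\pi:K\to K'$ and scalars $t_v\neq0$ such that $\varphi(x_v)=t_vx'_{\pi(v)}$ for all $v$.
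\end{dfn}

In this case the substitution $x_v\mapsto t_vx'_{\pi(v)}$ carries $\Theta$ onto $\Theta'$. So there is $g\in GL_d(\F)$ with
\begin{equation}\label{lines}
a'_{\pi(v)}=t_v\,g\,a_v\qquad\text{for all }v.
\end{equation}

\subsection{Duality and restriction to stars}\label{duality}
We recall some standard facts; \emph{cf.} \cite{St}. The algebra $H$ satisfies Poincar\'e duality with top degree $d$, and $\dim H^1=n-d$. The monomial of any facet spans $H^d$. Hence $x_\sigma\neq0$ exactly when $\sigma\in K$, and no nonzero element of degree less than $d$ is killed by $H^1$.

For a face $\sigma$, put $H_\sigma=\F[\st\sigma]/(\Theta)$. This quotient of $H$ is the algebra of the sphere $\lk\sigma$, for the configuration projected along the $a_u$, $u\in\sigma$. Multiplication by $x_\sigma$ defines a map of $H$-modules $H_\sigma\to H$. It is nonzero on the socle, so it is injective. Thus, for $z\in H$,
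\begin{equation}\label{star}
z\,x_\sigma=0\text{ in }H\iff z=0\text{ in }H_\sigma .
\end{equation}

\subsection{Generic configurations}
We use the following known result.

\begin{thm}[\cite{Ad,PP,APP,KX}]\label{known}
Let $K$ be a $(d-1)$-sphere, let $A$ be generic, let $\F=\Q(a_{iv})$, and let $2i\leq d$.
\begin{enumerate}
\item[(i)] For a general $\omega\in H^1$, the map $\omega^{d-2i}:H^i\to H^{d-i}$ is bijective.
\item[(ii)] If $y\in H^i$ is nonzero, then $y^2\neq0$.
\end{enumerate}
\end{thm}

Both statements are proved over $\F_2(a_{iv})$ in \cite{PP}. They pass to characteristic zero because the algebra is free over the discrete valuation ring $\Z[a_{iv}]_{(2)}$; see \cite{KX}.

\begin{lem}\label{inj}
Let $A$ be generic and let $\sigma\subset\rho$ be faces. If $2i+|\sigma|+|\rho|\leq d$, then multiplication by $x_\sigma$ is injective on $H^i_\rho$.
\end{lem}

\begin{proof}
Change the basis of $\Theta$ so that the $a_u$, $u\in\rho$, become standard basis vectors. The entries $b_{iw}$ of the other columns remain algebraically independent. In $H_\rho$, each $x_u$ with $u\in\rho$ equals $-\sum_{w\in\lk\rho}b_{uw}x_w$. The remaining $d-|\rho|$ rows form a generic matrix for $\lk\rho$.

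So $x_\sigma$ is a product of $|\sigma|$ independent generic linear forms in the generic algebra of $\lk\rho$. Injectivity is an open condition. By Th.~\ref{known}(i), it holds when all these forms are specialized to one general $\omega$.
\end{proof}

\subsection{Short missing faces}
Fix $j\geq2$, and call a missing face \emph{short} if it has at most $j$ vertices. For a vertex $v$ put
\[
S_v=\{\tau-v:\ \tau\text{ is a short missing face containing }v\}\subset K.
\]
Two members of $S_v$ are \emph{adjacent} if their union is a face.

\begin{dfn}
The sphere $K$ is \emph{$j$-separated} if, for each $v$, the adjacency graph on $S_v$ is connected and every vertex $w\neq v$ lies in $\st\sigma$ for some $\sigma\in S_v$.
\end{dfn}

\begin{lem}\label{sep}
If $d\geq2$ and all missing faces are short, then $K$ is $j$-separated.
\end{lem}

\begin{proof}
A face lies outside $\st v$ exactly when it contains a member of $S_v$. So the open stars of the members of $S_v$ cover $|K|\setminus|\st v|$, and two of them meet exactly when the members are adjacent. This open set is connected by Alexander duality, so the graph is connected.

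Let $w\neq v$. Some facet contains $w$ and not $v$: if a facet $\rho$ contains both, take the other facet through $\rho-v$. A facet that misses $v$ lies outside $\st v$, so it contains some $\sigma\in S_v$. Then $w\in\st\sigma$.
\end{proof}

\begin{lem}\label{ann}
Let $K$ be $j$-separated and let $A$ be admissible. If $z\in H^1$ satisfies $zx_\sigma=0$ for all $\sigma\in S_v$, then $z\in\F x_v$.
\end{lem}

\begin{proof}
Lift $z$ to a linear form $\tilde z$. By \eqref{star}, for each $\sigma\in S_v$ there is $\theta_\sigma\in\Theta$ with the same coefficients as $\tilde z$ on the vertices of $\st\sigma$. The stars of adjacent members share a facet, and an element of $\Theta$ is determined by its coefficients on a facet. Hence all $\theta_\sigma$ are equal to one $\theta$. Then $\tilde z-\theta$ has coefficient zero at every $w\neq v$.
\end{proof}

\section{Reconstruction from the cohomology algebra}

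\subsection{The main theorem}
We say that a $(d-1)$-sphere $K$ satisfies (H) if, for some $j\geq2$, one of the following holds:
\begin{enumerate}
\item[(H1)] $K$ is flag, $j=2$ and $d\geq5$;
\item[(H2)] $d\geq2j+2$, the sphere $K$ is $j$-separated, and no missing face has more than $d-j$ vertices.
\end{enumerate}
By Lemma~\ref{sep}, (H2) holds whenever all missing faces have at most $d/2-1$ vertices.

\begin{thm}\label{main}
Let $K$ satisfy \textup{(H)} and let $A$ be a generic matrix over $\F$. Let $K'$ be any sphere and $A'$ any admissible matrix for $K'$ over $\F$. Then every graded isomorphism $H(K,A)\to H(K',A')$ is standard.
\end{thm}

We record three consequences of (H), valid in both cases: $K$ is $j$-separated, $d\geq2j+1$, and no missing face has more than $d-j$ vertices.

Let $\sigma\in S_v$. The sphere $\lk\sigma$ has dimension $e-1$, where $e=d-|\sigma|>d-j$. Each of its missing faces is contained in a missing face of $K$, so it has fewer than $e$ vertices. In particular $\lk\sigma$ is not the boundary of a simplex, and it has at least $e+2$ vertices. Counting also $v$ and the vertices of $\sigma$, we get
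\begin{equation}\label{three}
\dim H^1=n-d\geq3.
\end{equation}

\subsection{The ideal attached to a missing face}
In this subsection $K$ satisfies (H), the matrix $A$ is generic, and $\tau$ is a short missing face with $r$ vertices. Let $J_\tau\subset H$ be the ideal generated by the monomials $x_{\tau-v}$, $v\in\tau$. Note that $x_{\tau-w}$ vanishes in $H_{\tau-v}$ for $w\neq v$.

\begin{lem}\label{syz}
If $z_v\in H^1$ and $\sum_{v\in\tau}z_vx_{\tau-v}=0$, then each term is zero.
\end{lem}

\begin{proof}
Restrict to $H_\sigma$, where $\sigma=\tau-v$. This gives $x_\sigma z_v=0$ in $H_\sigma$. Since $2r\leq d$, Lemma~\ref{inj} shows that $z_v=0$ in $H_\sigma$. Now apply \eqref{star}.
\end{proof}

\begin{prop}\label{socle}
If $y\in H^{r-1}$ and $yH^1\subset J_\tau$, then $y\in J_\tau$.
\end{prop}

\begin{proof}
This is an equality of two vector spaces defined over $\Q(a_{iv})$, so we may assume that $\F$ is this field.

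Fix $v\in\tau$, and put $\sigma=\tau-v$, $L=\lk\sigma$ and $B=H_\sigma$. The top degree of $B$ is $e=d-r+1$. In $B$ we have $yB^1\subset x_\sigma B^1$, and $x_\sigma$ is injective on $B^1$ by Lemma~\ref{inj}. So there is a linear map $T:B^1\to B^1$ with
\begin{equation}\label{T}
y\,b=x_\sigma T(b)\qquad\text{for all }b\in B^1.
\end{equation}

\emph{Step 1. For every missing face $\gamma$ of $L$ and every $p\in\gamma$, we have $T(x_p)\,x_{\gamma-p}=0$ in $B$.}

Assume (H2). By \eqref{T}, the element $T(b)b'-bT(b')$ of $B^2$ is killed by $x_\sigma$. Since $2r+2\leq d$, it is zero by Lemma~\ref{inj}. Therefore, for every $b\in B^1$,
\[
T(x_p)\,x_{\gamma-p}\cdot b=T(b)\,x_\gamma=0 .
\]
The element $T(x_p)x_{\gamma-p}$ has degree $|\gamma|<e$, so it vanishes.

Assume (H1). Then $\sigma=\{u\}$ and $\gamma=\{p,q\}$. By \eqref{T}, we have $x_uT(x_p)x_q=yx_px_q=0$ in $B$. By \eqref{star}, this means that $x_uT(x_p)=0$ in $H_{\{u,q\}}$. Since $d\geq5$, Lemma~\ref{inj} gives $T(x_p)=0$ in $H_{\{u,q\}}$. Hence $T(x_p)x_q=0$ in $B$.

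\smallskip
\emph{Step 2. The map $T$ is a scalar.}

Apply Lemmas~\ref{sep} and~\ref{ann} to $L$, with all its missing faces counted as short. By Step 1, $T(x_p)=\lambda_px_p$ for each vertex $p$ of $L$.

Let $\{p,q\}$ be an edge of $L$. Computing $yx_px_q$ in two ways gives $(\lambda_p-\lambda_q)\,x_\sigma x_px_q=0$ in $B$. Since $2r\leq d$, Lemma~\ref{inj} with $i=0$ shows that $x_\sigma\neq0$ in $H_{\sigma\cup\{p,q\}}$. By \eqref{star}, $x_\sigma x_px_q\neq0$ in $B$, so $\lambda_p=\lambda_q$. As $L$ is connected and the $x_p$ span $B^1$, the map $T$ is a scalar $c_v$.

\smallskip
\emph{Step 3.} In $B$, the element $y-c_vx_\sigma$ is killed by $B^1$ and has degree $r-1<e$. So it is zero. It follows that
\[
y_0=y-\sum_{v\in\tau}c_vx_{\tau-v}
\]
vanishes in every $H_{\tau-v}$, that is, $y_0J_\tau=0$. We still have $y_0H^1\subset J_\tau$, so $y_0^2H^1=0$. Since $2(r-1)<d$, this gives $y_0^2=0$. By Th.~\ref{known}(ii), $y_0=0$.
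\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Use the given isomorphism to identify both algebras with $H$. Comparing top degrees and the dimensions of $H^1$, we see that $K'$ is a $(d-1)$-sphere with $n$ vertices.

Write $R'=\F[K']$, with variables $x'_w$, and let $\theta'_1,\dots,\theta'_d$ be a basis of $\Theta'$. A bar denotes the quotient map $R'\to H$. Choose linear forms $\ell_v\in R'$ with $\bar\ell_v=x_v$. We will show that the $\ell_v$ can be taken to be multiples of the variables.

\subsubsection{Derivations}
Let $\D$ be the set of derivations $D$ of the ring $R'$ such that $D(\F)\subset\F$ and $Dx'_w\in\F x'_w$ for all $w$. They are not assumed to be $\F$-linear.

The ideal of $K'$ is monomial. So any derivation $\delta$ of $\F$ and any $\lambda\in\F^n$ define a unique $D\in\D$ with $D|_\F=\delta$ and $Dx'_w=\lambda_wx'_w$. The set $\D$ is an $\F$-vector space, and it is closed under commutators.

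For $D\in\D$ define
\[
\kappa_D:\Theta'\to H^1,\qquad\theta'\mapsto\overline{D\theta'} .
\]
The expression $\kappa_D(\theta')$ is $\F$-linear both in $\theta'$ and in $D$.

Let $\tau$ be a short missing face of $K$. Since $x_\tau=0$ in $H$, we can write $\prod_{v\in\tau}\ell_v=\sum_i\theta'_i\,y_{\tau,i}$ with $y_{\tau,i}\in R'$ of degree $|\tau|-1$. Applying $D$ and passing to $H$, we obtain
\begin{equation}\label{diff}
\sum_{v\in\tau}\overline{D\ell_v}\;x_{\tau-v}=\sum_{i=1}^d\kappa_D(\theta'_i)\;\bar y_{\tau,i}\qquad\text{for all }D\in\D .
\end{equation}

\subsubsection{The map $\kappa:\D\to\Hom(\Theta',H^1)$ is onto}\label{onto}
Since $\F$ has characteristic zero, the $dn$ partial derivatives of $\Q(a_{iv})$ extend to derivations of $\F$. Fix such extensions. Let $\D_0\subset\D$ consist of the pairs $(\delta,\lambda)$ with $\delta$ in their span. Then $\dim\D_0=dn+n$, and $\delta$ is determined by the matrix $\delta A$.

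Suppose that $D\in\D_0$ and $\kappa_D=0$. By \eqref{diff} and Lemmas~\ref{syz} and~\ref{ann}, we have $\overline{D\ell_v}=\mu_vx_v$ for some scalars $\mu_v$. The forms $\sum_va_{iv}\ell_v$ lie in $\Theta'$, and $D$ preserves $\Theta'$. Hence $\sum_v(\delta a_{iv}+a_{iv}\mu_v)x_v=0$ in $H^1$ for each $i$. In other words,
\[
\delta A=GA-A\diag(\mu)\qquad\text{for some $d\times d$ matrix }G .
\]
The matrices of this form make up a space of dimension at most $d^2+n-1$.

Suppose moreover that $\delta=0$. Then each column of the generic matrix $A$ is an eigenvector of $G$. Since $n>d$, all the $\mu_v$ are equal. So $D$ induces a scalar map on $H^1$. As the $\bar x'_w$ are nonzero, all the $\lambda_w$ are equal to this scalar.

The kernel of $\kappa$ on $\D_0$ therefore has dimension at most $d^2+n$. Its image has dimension at least $dn-d^2$, which is the dimension of $\Hom(\Theta',H^1)$.

\subsubsection{Normalizing the lifts}
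Fix $\tau$ and $i$. For each $x\in H^1$, choose $D$ such that $\kappa_D$ sends $\theta'_i$ to $x$ and the other basis vectors to zero. Then \eqref{diff} shows that $x\,\bar y_{\tau,i}\in J_\tau$. By Prop.~\ref{socle}, there are scalars $\alpha_{\tau,i,v}$ with
\[
\bar y_{\tau,i}=\sum_{v\in\tau}\alpha_{\tau,i,v}\,x_{\tau-v}.
\]
Put $\eta_{\tau,v}=\sum_i\alpha_{\tau,i,v}\theta'_i\in\Theta'$. Substituting in \eqref{diff} and using Lemma~\ref{syz}, we get
\begin{equation}\label{local}
\bigl(\overline{D\ell_v}-\kappa_D(\eta_{\tau,v})\bigr)\,x_{\tau-v}=0\qquad\text{for all }D\in\D,\ v\in\tau .
\end{equation}

We claim that $\eta_{\tau,v}$ does not depend on $\tau$. Let $\tau_1-v$ and $\tau_2-v$ be adjacent members of $S_v$, with union $\rho\in K$. By \eqref{local},
\[
\kappa_D(\eta_{\tau_1,v}-\eta_{\tau_2,v})\,x_\rho=0\qquad\text{for all }D\in\D.
\]
If $\eta_{\tau_1,v}\neq\eta_{\tau_2,v}$, then $H^1x_\rho=0$ by \ref{onto}. This is impossible, because $x_\rho\neq0$ and $|\rho|\leq2j-2<d$. The claim now follows from the connectedness of $S_v$.

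Denote the common value by $\eta_v$, and replace $\ell_v$ by $\ell_v-\eta_v$. This is still a lift of $x_v$. By \eqref{local} and Lemma~\ref{ann},
\begin{equation}\label{almost}
D\ell_v\in\F\ell_v\oplus\Theta'\qquad\text{for all }D\in\D .
\end{equation}

\subsubsection{The lifts are eigenvectors}
Fix $v$. Write $D\ell_v=\mu(D)\ell_v+\xi(D)$, where $\xi:\D\to\Theta'$ is linear. For $D,E\in\D$, the class of $ED\ell_v$ in $H^1/\F x_v$ is that of $\kappa_E(\xi(D))$. Applying \eqref{almost} to the commutator of $D$ and $E$ gives
\begin{equation}\label{bracket}
\kappa_E(\xi(D))\equiv\kappa_D(\xi(E))\pmod{\F x_v}.
\end{equation}

Suppose that $\xi\neq0$. By \ref{onto}, the space $\D$ is spanned by the elements $D$ for which $\kappa_D$ has rank at most one. So one of these has $\xi(D)\neq0$. As $E$ varies, $\kappa_E(\xi(D))$ runs over all of $H^1$. By \eqref{bracket}, it stays in $\F x_v+\operatorname{im}\kappa_D$, which has dimension at most two. This contradicts \eqref{three}.

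Hence $D\ell_v\in\F\ell_v$ for all $D\in\D$. Taking $\delta=0$, we see that $\ell_v$ is an eigenvector of every diagonal matrix in the basis $x'_w$. Therefore $\ell_v=t_vx'_{\pi(v)}$ for some vertex $\pi(v)$ and some $t_v\neq0$.

\subsubsection{Conclusion}
No two of the $x_v$ are proportional. Indeed, a nonzero element of $\Theta$ has at most $d-1$ vanishing coefficients, and $n\geq d+3$. So $\pi$ is injective, hence bijective. Finally,
\[
\sigma\in K\iff x_\sigma\neq0\iff\bar x'_{\pi(\sigma)}\neq0\iff\pi(\sigma)\in K'.
\]
Thus $\pi$ is an isomorphism of complexes. \qed

\subsection{General fans and their foliations}

\begin{cor}\label{open}
For each $K$ satisfying \textup{(H)} there is a nonzero polynomial $P_K\in\Z[a_{iv}]$ with the following property. Every complex matrix $A$ with $P_K(A)\neq0$ is admissible and satisfies the conclusion of Th.~\ref{main}.
\end{cor}

\begin{proof}
There are finitely many spheres $K'$ with vertex set $[n]$. An isomorphism $H(K,A)\to H(K',A')$ can be described by an $n\times n$ matrix $\Phi$ that lifts it on linear forms. The triples $(A,A',\Phi)$ giving a nonstandard isomorphism form a constructible set defined over $\Q$. By Chevalley's theorem, so do the matrices $A$ that occur in such a triple or are not admissible. This set contains no generic matrix, by Th.~\ref{main}. Hence it lies in a hypersurface defined over $\Q$.
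\end{proof}

By extension of scalars, the corollary also applies over $\R$ and $\Q$. Call a complete simplicial fan \emph{general of type $K$} if its complex is $K$ and it has ray generators with $P_K(A)\neq0$.

A class $\sum h_vx_v$ is \emph{ample} if $\{y:\langle y,a_v\rangle\leq h_v\text{ for all }v\}$ is a polytope with the given normal fan. The class determines this polytope up to translation.

\begin{thm}\label{fans}
Let $K$ satisfy \textup{(H)}. Let $\Delta$ be a general fan of type $K$, and let $\Delta'$ be any complete simplicial fan. Suppose that $\varphi$ is a graded isomorphism between the basic cohomology algebras of LVMB-manifolds associated with $\Delta$ and $\Delta'$.
\begin{enumerate}
\item[(i)] There are an isomorphism of the underlying complexes and a linear isomorphism that sends each ray of $\Delta$ to the corresponding ray of $\Delta'$ or to its opposite.
\item[(ii)] If $\varphi$ sends an ample class to an ample class, then $\Delta$ and $\Delta'$ are linearly isomorphic, and the two polytopes are affinely equivalent.
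\end{enumerate}
\end{thm}

\begin{proof}
By Cor.~\ref{open}, $\varphi$ is standard. So (i) is \eqref{lines}.

For (ii), let $\omega=\sum h_vx_v$ and $\omega'=\varphi(\omega)$ be ample. The ratio $x_v\omega^{d-1}/\omega^d$ is positive, being a positive multiple of the volume of a facet divided by the volume of the polytope. The same holds for $\omega'$. Applying $\varphi$ gives $t_v>0$, so $g$ carries $\Delta$ onto $\Delta'$.

Moreover $\omega'=\sum h_vt_vx'_{\pi(v)}$. Its polytope is defined by $\langle y,ga_v\rangle\leq h_v$, so it is a linear image of the polytope of $\omega$.
\end{proof}

\subsection{Cohomological rigidity of toric orbifolds}
Now let $\Delta$ be rational for the lattice $\Z^d$, let the $a_v$ be its primitive ray generators, and let $X$ be its toric variety.

As a space with an action of the compact torus, $X$ is a quotient of the product of that torus with the cone over $K$. Over the face dual to $\sigma$ one collapses the subtorus whose Lie algebra is spanned by the $a_v$, $v\in\sigma$; see \cite{Fr}. This space depends only on $K$, the lattice and the lines $\R a_v$.

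\begin{thm}\label{toric}
Suppose that the complex $K$ of $\Delta$ satisfies \textup{(H)} and that $P_K(A)\neq0$. Let $X'$ be any complete simplicial toric variety.
\begin{enumerate}
\item[(i)] If $H^*(X;\Q)\cong H^*(X';\Q)$ as graded rings, then $X'$ is homeomorphic to the quotient of $X$ by a finite subgroup of its torus.
\item[(ii)] Assume also that any $n-1$ of the $a_v$ generate $\Z^d$. If $H^*(X;\Z)\cong H^*(X';\Z)$ as graded rings, then $X$ and $X'$ are homeomorphic, equivariantly for an isomorphism of their compact tori. If the ring isomorphism sends an ample class to an ample class, then $X\cong X'$ as varieties.
\end{enumerate}
\end{thm}

\begin{proof}
The isomorphism $\varphi$ on rational cohomology is standard, with $t_v\in\Q$ and $g\in GL_d(\Q)$. We identify $K'$ with $K$.

(i) Rescale $g$ so that it is integral. The fan $g\Delta$ defines the quotient of $X$ by a finite subgroup of the torus. It has the same complex and the same lines as the fan of $X'$.

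(ii) Let $M\subset\Z^n$ be the row lattice of $A$, so that $\Cl(X)=\Z^n/M$. This group is $H_{2d-2}(X;\Z)$. To see this, remove the orbits of codimension at least two, which does not change Borel--Moore homology in that degree. Then use the exact sequence for the open orbit and its complement.

By rational Poincar\'e duality and universal coefficients, the lattice $\Lambda=\sum\Z x_v\subset H^2(X;\Q)$ is dual to the image of $H^{2d-2}(X;\Z)$. The same holds for $X'$. Since $\varphi$ is integral, it preserves the fundamental class up to sign, and $\varphi(\Lambda)=\Lambda'$.

By assumption $\Cl(X)$ is torsion free. Also, for each $v$ there is an integral relation among the columns of $A$ with coefficient $1$ at $v$. So $x_v$ is primitive in $\Lambda$, and $x'_v=k_v\varphi(x_v)$ with $k_v\in\Z$.

Fix a facet $\sigma$, and put $m=|\det(a_v)_{v\in\sigma}|$ and $m'=|\det(a'_v)_{v\in\sigma}|$. We have $\int_Xx_\sigma=1/m$, and likewise for $X'$. Hence
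\[
m=m'\prod_{v\in\sigma}|k_v| .
\]
On the other hand, $m$ is the index in $\Cl(X)$ of the subgroup generated by the divisors $D_v$, $v\notin\sigma$, and likewise for $m'$. If $s$ is the order of the torsion subgroup of $\Cl(X')$, this gives
\[
m'=s\,m\prod_{v\notin\sigma}|k_v| .
\]
Therefore $s=1$ and every $k_v$ is $\pm1$.

The row lattices $M$ and $M'$ are now the kernels of $\Z^n\to\Lambda$ and $\Z^n\to\Lambda'$, and they differ by the signs $k_v$. So $a'_v=k_vga_v$ with $g\in GL_d(\Z)$, which gives the homeomorphism. If an ample class is sent to an ample class, then all $k_v=1$, as in Th.~\ref{fans}(ii).
\end{proof}

These hypotheses are often met. Suppose that $K$ is the complex of some complete fan. The real matrices defining such fans form an open cone. Among its integer points, ordered by height, those with $P_K(A)=0$ have density zero.

The remaining conditions are that the columns be primitive and that any $n-1$ of them generate $\Z^d$. Modulo a prime, they fail only on a subscheme of codimension at least two, by \eqref{three}. They hold modulo every prime for the columns $e_1,\dots,e_d$ followed by copies of $e_1+\dots+e_d$. By Ekedahl's sieve \cite{Ek}, they hold with positive density.

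\section{Examples}\label{examples}

\subsection{Spheres covered by the theorem}
For $d\geq5$, condition (H1) covers all barycentric subdivisions, all Coxeter complexes of finite reflection groups without a factor of type $A_2$ being singled out (every Coxeter complex is flag), and the spheres dual to cubes and associahedra. Condition (H2) covers, for instance, the sphere dual to any product of simplices in which each factor has dimension at most $d/2-2$.

\subsection{Signs}
Take a general fan close to that of $(\C\mathbb P^1)^d$, and reverse the two rays belonging to one factor. The result is again a complete fan, and it has the same algebra. This explains the signs in Th.~\ref{fans}(i).

\subsection{Special fans}
Let $F_a$ be the Hirzebruch surface. The real cohomology algebra of $F_a\times(\C\mathbb P^1)^{d-2}$ does not depend on $a$. Its rays span $d$ distinct lines for $a=0$ and $d+1$ for $a\neq0$. So the hypersurface in Cor.~\ref{open} cannot be omitted.

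\subsection{A product of two simplices}
Let $K$ have exactly two missing faces, which are disjoint, cover all vertices, and have $p$ and $q$ vertices, where $3\leq p\leq q$. Then $d=p+q-2$. For a generic fan, $H=\R[s,t]/(f,h)$, where $f$ and $h$ are the products of the $x_v$ over the two missing faces.

Let $k\neq0$ be a form of degree $q-p$. For small $\varepsilon$, the form $h+\varepsilon fk$ is again a product of $q$ distinct real linear forms. Together with the factors of $f$, they are Gale dual to a nearby fan with the same algebra. The $p$ roots of $f$ stay fixed while the other roots move. So infinitely many inequivalent fans share this algebra. For $p=q$, the missing faces have $d/2+1$ vertices.

\subsection{The four-dimensional cube}
Let $K$ be dual to the $4$-cube, and let $\F=\C$. For generic $A$, the algebra $H$ is a polynomial ring in four variables modulo four general quadrics of rank two.

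Quadrics of rank at most two form an irreducible variety of dimension $6$ and degree $10$ in $\mathbb P^9$ \cite{HT}. A general $3$-plane meets it in ten points, which span the plane. Conversely, four general points of the variety span a general $3$-plane.

So the ideal of $H$ contains a fifth quadric of rank two. Exchanging it for a suitable one of the original four gives a second presentation $H=H(K,A')$. The new quadric is not the product of two of the $x_v$, since the monomials of faces are nonzero. Hence the identity of $H$ is not standard, and Th.~\ref{main} fails for flag spheres with $d=4$.

\section*{Concluding remarks}
\begin{itemize}
\item We do not classify all spheres for which Th.~\ref{main} holds. In particular, neighborly spheres are not covered, since all their missing faces are large.
\item The polynomial $P_K$ comes from elimination and is not explicit. So Th.~\ref{toric} does not decide rigidity for any particular smooth toric variety.
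\item The hypothesis $d\geq2j+2$ in (H2) enters only in Step 1 of Prop.~\ref{socle}. We do not know whether $d\geq2j+1$ is enough for $j\geq3$.
\item The basic cohomology algebra does not depend on the ghost vectors or the quasilattice of \cite{BZ}. It recovers the fan, but it cannot recover these further data.
\end{itemize}

\end{document}
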